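\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vn}{\circledast}
\newcommand{\cn}{\boxtimes}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Threshold Loss of Finite-Alphabet LDPC Decoders on the Gaussian Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Practical decoders of low-density parity-check (LDPC) codes exchange messages of a few bits, whereas belief propagation (BP) exchanges real numbers. We determine how much signal-to-noise ratio this restriction costs on the binary-input Gaussian channel. For every regular ensemble of positive rate and variable degree at least three, and for a class of irregular ensembles, the best threshold attainable with $L$-valued variable-to-check messages exceeds the BP threshold by $(\kappa+o(1))/L^2$. The constant $\kappa$ is positive and finite, and we express it through the critical fixed points of density evolution. The converse covers all symmetric message-passing rules, including randomized and iteration-dependent ones. The loss remains of order $L^{-2}$ when the check-to-variable messages and the channel outputs are also quantized. Hence $\frac12\log_2(1/\delta)+O(1)$ bits per message are necessary and sufficient to operate within $\delta$ of the BP threshold.
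\end{abstract}

\section{Introduction}

The wiring and memory of a decoder for low-density parity-check (LDPC) codes grow with the word length of its messages. Decoders with small message alphabets have therefore been studied since Gallager \cite{Gallager}. Density evolution gives the threshold of any such decoder \cite{RU01}, and numerical studies show that fine quantization comes very close to belief propagation (BP) \cite{Chung}. Good coarse decoders have been designed by maximizing the mutual information carried by each message \cite{Lee,KYK,Lew}. These works evaluate particular designs. They leave open how close the \emph{best} decoder with $L$ message values can come to BP.

Rigorous results are available for several related questions. Kudekar, Richardson and Iyengar \cite{KRI} showed that BP generally degrades gracefully when its messages are saturated, with the messages still real-valued. For a single use of a binary-input channel, the best $L$-level quantizer can be computed \cite{KY} and loses $O(L^{-2})$ of mutual information \cite{KT}. Hassani and Urbanke \cite{HU} bounded the rate loss of quantized decoding of polar codes. The closest converse known to us is due to Jain, Koehler, Liu and Mossel \cite{JKLM}. For reconstruction on a tree, they bounded the threshold shift caused by $L$-valued messages between two powers of $1/L$. We are not aware of an earlier determination of the order of the loss for LDPC codes.

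A single-use bound does not answer the question. Near the threshold the number of iterations is unbounded, a new quantization error enters in each of them, and the decoder may change its quantizer every time. It is thus necessary to know how errors made in different iterations, and at different reliabilities, combine.

We first develop an error decomposition for density evolution. Each message is described by a convex function, from which quantization subtracts a nonnegative loss. Later iterations act on this loss through a positive integral operator. At a critical fixed point the operator has an invariant probability density, which assigns a weight to each reliability.

We then analyze the threshold. Balancing the weighted loss against the weighted gain from a higher signal-to-noise ratio (SNR) gives lower and upper bounds that agree to first order, including the constant (Theorem \ref{th:main}). The same argument gives the order of the loss when all messages and channel outputs are quantized (Theorem \ref{th:full}). The single-step estimates are those of classical high-resolution quantization \cite{Bennett,PD}, and the spectral argument follows the proof of Jentzsch's theorem \cite{Schaefer}. We assume neither uniqueness nor nondegeneracy of the critical fixed point.

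\textbf{Notations}: $\|\cdot\|$ is the supremum norm on $[0,1]$ or the induced operator norm, and $\ip{w}{u}=\int_0^1w(z)u(z)\,dz$. Inequalities between functions are pointwise. We write $(a)^+=\max(a,0)$, and $\delta_r$ is the unit mass at $r$.

\section{System Model}\label{sec:model}

A code bit $X\in\{\pm1\}$ is received as $Y=\sqrt{s}X+N$, where $N\sim\mathcal N(0,1)$ and $s$ is the SNR. This channel is denoted by $c_s$.

The ensemble has edge-degree polynomials $\lambda$ and $\rho$ and positive design rate. All variable and check degrees are at least three. We also assume that
\begin{equation}\label{eq:g}
g(a)\triangleq\lambda(1-\rho(1-a))\quad\text{has exactly one fixed point $a_0$ in $(0,1)$.}
\end{equation}
Since $g(0)=0$, $g(1)=1$ and $g'(0)=g'(1)=0$, at least one such point exists. Under (\ref{eq:g}), $g(a)<a$ on $(0,a_0)$ and $g(a)>a$ on $(a_0,1)$. Every regular ensemble with these degrees satisfies (\ref{eq:g}). Indeed, $\log g'$ is then strictly concave, so $g'=1$ has at most two solutions and Rolle's theorem allows at most three fixed points in $[0,1]$.

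We identify a binary-input memoryless symmetric (BMS) channel with the law $x$ of its reliability $R=|E[X\mid\text{output}]|$ under a uniform input. Thus $\delta_0$ is useless and $\delta_1$ is perfect. These laws form a compact set $\X$ under weak convergence. The \emph{profile} and the Bhattacharyya parameter of $x$ are
\[
f_x(z)=E(R-z)^+\quad(0\le z\le1),\qquad B(x)=E\sqrt{1-R^2}.
\]
The profiles are exactly the convex functions with slopes in $[-1,0]$ that vanish at $1$. The distance $\|f_x-f_y\|$ metrizes $\X$, and the error probability of $x$ is $(1-f_x(0))/2$.

We use the following standard facts \cite[Ch.~4]{MCT}.
\begin{itemize}
\item A channel $x$ is degraded with respect to $y$, written $x\preceq y$, if and only if $f_x\le f_y$.
\item The variable node operation $\vn$ combines independent observations of one bit, and the check node operation $\cn$ multiplies independent reliabilities. Both are bilinear, continuous and monotone, and $c_s\vn c_{s'}=c_{s+s'}$.
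\item $B(x\vn y)=B(x)B(y)$, $\;1-B(x\cn y)\ge(1-B(x))(1-B(y))$, and $B(c_s)=e^{-s/2}$.
\end{itemize}
One BP iteration is $T_sx=c_s\vn\lambda(\rho(x))$, where the powers in $\rho$ are taken with $\cn$ and those in $\lambda$ with $\vn$. Consequently,
\begin{equation}\label{eq:B}
B(T_sx)\le e^{-s/2}g(B(x)).
\end{equation}
The BP threshold $s^*$ is the infimum of all $s$ with $T_s^t\delta_0\to\delta_1$. It is finite by (\ref{eq:B}) and positive because the rate is positive.

A decoder is a symmetric message-passing algorithm in the sense of \cite{RU01}. Each outgoing message is computed from the latest messages on the other edges of the node and, at a variable node, from the channel output. Nodes do not store earlier messages. The rules may be randomized and may depend on the iteration, the degree and $s$. We call the decoder \emph{$L$-level} if its variable-to-check messages take at most $L$ values in each iteration. It is \emph{fully quantized} if the same holds for the check-to-variable messages and for the channel values used in that iteration.

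In the limit of large block length, the variable-to-check message of iteration $t$ is the output of a BMS channel $m_t$. By data processing,
\begin{equation}\label{eq:dec}
m_0=\delta_0,\qquad m_{t+1}\preceq T_sm_t.
\end{equation}
For an $L$-level decoder, $m_t$ has at most $L/2$ nonzero atoms, so its profile has at most $L/2+1$ linear pieces. Conversely, any sequence that satisfies (\ref{eq:dec}) with at most $L/2$ atoms per term is realized by an $L$-level decoder.

The decoder \emph{succeeds} if $m_t\to\delta_1$. Let $s_L$ and $\bar s_L$ be the infima of the SNRs at which some $L$-level, respectively fully quantized, decoder succeeds. Success is monotone in $s$, and $s^*\le s_L\le\bar s_L$.

\section{Error Decomposition for Density Evolution}

\subsection{Quantization Loss}

Partition $[0,1]$ into intervals, called cells, splitting atoms by randomization if necessary. Suppose that we keep only the hard decision and the cell containing $R$. The resulting channel $m$ is obtained from $x$ by replacing $R$ with its mean in that cell.

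\begin{Lemma}\label{lem:q}
The loss $\ell=f_x-f_m$ is nonnegative and does not increase when the partition is refined. On a cell $I$ of probability $P$,
\begin{equation}\label{eq:cell}
\ell\le P|I|,\qquad \int_I\ell(z)\,dz=\tfrac12P\,\mathrm{Var}(R\mid I).
\end{equation}
For every $x$ and $n\geq1$, some partition into at most $2n$ cells has $\|\ell\|\le n^{-2}$.
\end{Lemma}
\begin{IEEEproof}
The first statement is Jensen's inequality. For $z\in I$, the function $r\mapsto(r-z)^+$ is affine on every other cell. Hence $\ell(z)=P\{E[(R-z)^+\mid I]-(E[R\mid I]-z)^+\}$, which gives (\ref{eq:cell}). For the last statement, cut at the multiples of $1/n$ and at the $n$-quantiles of $x$.
\end{IEEEproof}

Summing (\ref{eq:cell}) shows that the minimum mean squared error (MMSE) of the bit after quantization equals the MMSE before quantization plus $2\int\ell$. The function $\ell$ resolves this added error by reliability.

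\subsection{Propagation of the Loss}

Let $\mu=\lambda'(1)\rho'(1)$. The next lemma describes how one iteration responds to a change of its input or of the SNR.

\begin{Lemma}\label{lem:lin}
There are operators $(A_{s,x}u)(z)=\int_0^1K_{s,x}(z,\zeta)u(\zeta)\,d\zeta$, with $K_{s,x}\ge0$, $K_{s,x}(1,\cdot)=0$ and $\|A_{s,x}\|\le\mu$, such that
\begin{equation}\label{eq:lin}
f_{T_sy}-f_{T_sx}=\int_0^1A_{s,(1-\theta)x+\theta y}(f_y-f_x)\,d\theta.
\end{equation}
Moreover, the following hold for $s>0$.

(a) On $[0,1)^2$ the kernel is continuous and at most $\mu\sqrt{2/(\pi s)}/(1-\zeta^2)$. It is strictly positive there if $x\ne\delta_0,\delta_1$.

(b) The map $(s,x,z)\mapsto K_{s,x}(z,\cdot)\in L^1[0,1]$ is continuous at every point with $x(\{1\})=0$ and $z\in[0,1]$. For such $x$, the operator $A_{s,x}:L^\infty\to C[0,1]$ is compact, and $\|A_{s',x'}-A_{s,x}\|\to0$ as $(s',x')\to(s,x)$.

(c) For $e\in\X$, the channel $c_s\vn e$ has a density $p$ on $[0,1)$. It is jointly continuous in $(s,e,z)$, and positive if $e\ne\delta_1$. Also, $\partial_sf_{c_s\vn e}(z)=\frac12(1-z^2)^2p(z)$. With the value $0$ at $z=1$, this derivative is jointly continuous for $z\in[0,1]$.
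\end{Lemma}
\begin{IEEEproof}
See Appendix \ref{app:lin}.
\end{IEEEproof}

We abbreviate $A_x=A_{s^*,x}$ and $\gamma_x=\partial_sf_{T_sx}|_{s=s^*}$. An arbitrary decoder need not stay close to any reference channel. The following one-sided estimate applies to it nevertheless.

\begin{Lemma}\label{lem:one}
Let $x(\{1\})=0$ and $M,c>0$. For all sufficiently small $\eps>0$ and $|s-s^*|$, the conditions $\|u\|\le M$ and $f_m\le f_x+\eps u$ imply
\[
f_{T_sm}\le f_{T_sx}+\eps(A_xu+c).
\]
\end{Lemma}
\begin{IEEEproof}
The function $\max\{f_m,f_x-\eps M\}$ is the profile of a channel $m'\succeq m$. It is at most $f_x+\eps u$ and lies within $\eps M$ of $f_x$. Apply (\ref{eq:lin}) to $m'$ and $x$, and use positivity of the operators, Lemma \ref{lem:lin}(b) and $T_sm\preceq T_sm'$.
\end{IEEEproof}

\subsection{Critical Fixed Points}

Define $\F=\{x\ne\delta_1:T_{s^*}x=x\}$. Fix $a_0<a_1<a_2<1$ such that
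\begin{equation}\label{eq:a2}
e^{-s^*/4}g(a)<a\qquad\text{for }0<a\le a_2 .
\end{equation}

\begin{Lemma}\label{lem:basin}
(a) If $x\preceq T_sx$ and $B(x)\ge a_1$, then $x(\{1\})=0$.

(b) The set $\F$ is nonempty and compact, and $B>a_2$ on $\F$.

(c) For all sufficiently large $L$ and all $s\ge s^*$, some fully quantized decoder succeeds when started from any message channel $m$ with $B(m)\le a_2$.
\end{Lemma}
\begin{IEEEproof}
See Appendix \ref{app:basin}.
\end{IEEEproof}

It follows that each $x\in\F$ has a continuous positive probability density $p_x$ on $[0,1)$, and that $\gamma_x=\frac12(1-z^2)^2p_x$.

\begin{Lemma}\label{lem:w}
For each $x\in\F$ there is a unique probability density $w_x$ such that $\ip{w_x}{A_xu}=\ip{w_x}{u}$ for all bounded $u$. It is continuous and positive on $[0,1)$. The restriction of $A_x$ to $H_x=\{u\in C[0,1]:\ip{w_x}{u}=0\}$ has spectral radius less than one.
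\end{Lemma}
\begin{IEEEproof}
Suppose that $A_xu\le u-2c$ for some $u\in C[0,1]$ and $c>0$. Then $u(1)>0$. As $f_x>0$ on $[0,1)$, the set $\{m:f_m\le f_x+\eps u\}$ contains $\delta_0$ but not $\delta_1$ for small $\eps$. Fix such an $\eps$, small enough for Lemma \ref{lem:one}. Take $s>s^*$ so close to $s^*$ that the lemma applies and $f_{T_sx}\le f_x+\eps c$. Then $T_s$ maps this closed set into itself. Thus BP fails at $s$, a contradiction.

The range of $I-A_x$ therefore misses the open cone of strictly positive functions. By the Hahn--Banach theorem, a probability measure $w_x$ annihilates this range. It has the density $\int K_{s^*,x}(z,\cdot)\,w_x(dz)$, which is continuous and positive by Lemma \ref{lem:lin}(a).

Next, let $A_xu=\xi u$ with complex $u\ne0$ and $|\xi|\ge1$. Then $|u|\le|A_xu|\le A_x|u|$, and integration against $w_x$ forces equality throughout. Since the kernel is strictly positive, $u$ has constant phase, so $\ip{w_x}{u}\ne0$. Compactness of $A_x$ now gives the spectral claim. In particular, $(I-A_x)H_x=H_x$. Every invariant probability density thus annihilates $H_x$ and equals $w_x$.
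\end{IEEEproof}

By Lemma \ref{lem:lin}(b), the functions $K_{s^*,x}(z,\cdot)$ with $x\in\F$ and $z\in[0,1]$ form a compact subset of $L^1$. Each $w_x$ is an average of them. Since $\gamma_x(z)$ is jointly continuous, and positive for $z<1$, we obtain
\begin{equation}\label{eq:unif}
\lim_{z_0\uparrow1}\,\sup_{x\in\F}\int_{z_0}^1w_x=0,\qquad
\gamma_{\min}\triangleq\inf_{x\in\F}\ip{w_x}{\gamma_x}>0 .
\end{equation}

\section{Threshold Analysis of $L$-Level Decoders}

For $x\in\F$, define
\[
J_x=\frac16\left(\int_0^1(w_xp_x)^{1/3}dz\right)^3 .
\]
H\"older's inequality gives $0<J_x\le1/6$. The next lemma shows that the weighted loss of one quantization step is asymptotically at least $J_x/L^2$, even if the loss is truncated and the profile is perturbed.

\begin{Lemma}\label{lem:low}
Let $x\in\F$ and $J'<J_x$. There is a constant $C$ with the following property. For every equicontinuous family $\mathcal U\subset C[0,1]$ and all sufficiently large $L$, if $u\in\mathcal U$ and a profile $f_m\le f_x+L^{-2}u$ has at most $L/2+1$ linear pieces, then
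\[
\big\langle w_x,\ \min\{C,\;u+L^2(f_x-f_m)\}\big\rangle\ge J'.
\]
\end{Lemma}
\begin{IEEEproof}
See Appendix \ref{app:low}.
\end{IEEEproof}

\begin{Theorem}\label{th:main}
For every ensemble of Section \ref{sec:model},
\begin{equation}\label{eq:main}
\lim_{L\to\infty}L^2(s_L-s^*)=\kappa\triangleq\sup_{x\in\F}
\frac{\left(\int_0^1(w_xp_x)^{1/3}dz\right)^3}{3\int_0^1(1-z^2)^2\,w_xp_x\,dz},
\end{equation}
and $0<\kappa<\infty$.
\end{Theorem}
\begin{IEEEproof}
The ratio in (\ref{eq:main}) equals $J_x/\ip{w_x}{\gamma_x}$, so $0<\kappa\le1/(6\gamma_{\min})$. Throughout the proof, $\eps=L^{-2}$.

\textbf{(1) Threshold Lower-bound}:
Let $0<\kappa'<\kappa$ and $s=s^*+\kappa'\eps$. Choose $x\in\F$ and $J'<J_x$ such that
\[
c\triangleq J'-\kappa'\ip{w_x}{\gamma_x}>0,
\]
and take $C$ from Lemma \ref{lem:low}. We omit the subscript $x$ on $A$, $w$, $\gamma$ and $H$. For an arbitrary $L$-level decoder, we construct functions $u_t\in H$ satisfying
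\begin{equation}\label{eq:inv}
f_{m_t}\le f_x+\eps u_t .
\end{equation}
Start with $u_0=0$. Given (\ref{eq:inv}), set
\begin{align*}
\psi_t&=\min\{C,\;u_t+(f_x-f_{m_t})/\eps\},\\
\beta_t&=\ip{w}{\psi_t}-\kappa'\ip{w}{\gamma},\\
u_{t+1}&=A(u_t-\psi_t)+\kappa'\gamma+\beta_t .
\end{align*}

Since $0\le\psi_t\le C$, the increments $u_{t+1}-Au_t$ lie in a fixed bounded subset of $H$. Lemma \ref{lem:w} gives $\sum_k\|A^k|_H\|<\infty$. Hence $\|u_t\|\le M$, where $M$ does not depend on $t$, $L$ or the decoder. As $A$ is compact, the $u_t$ also lie in a fixed equicontinuous family. Lemma \ref{lem:low} therefore yields $\beta_t\ge c$ for all large $L$.

The definition of $\psi_t$ gives $f_{m_t}\le f_x+\eps(u_t-\psi_t)$. Also, $f_{T_sx}=f_x+\eps\kappa'\gamma+o(\eps)$ uniformly on $[0,1]$. For large $L$, (\ref{eq:dec}) and Lemma \ref{lem:one}, applied with the bound $M+C$ and tolerance $c/2$, give
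\[
f_{m_{t+1}}\le f_x+\eps\big(A(u_t-\psi_t)+\kappa'\gamma+c\big)\le f_x+\eps u_{t+1}.
\]
The required size of $L$ does not depend on $t$ or the decoder, so (\ref{eq:inv}) holds for all $t$. In particular, $f_{m_t}(0)\le f_x(0)+M\eps<1$, and the decoder fails. Thus $s_L\ge s^*+\kappa'\eps$ for all large $L$.

\textbf{(2) Threshold Upper-bound}:
Let $\kappa'>\kappa$. We construct a decoder that succeeds at $s=s'+\kappa'\eps$, where $s'=s^*+\eps^2$. It follows a slowed version of BP at SNR $s'$, up to a correction of order $\eps$.

\emph{Step 1: The correction.}
Choose $\eta\in(0,1/2)$ with $\kappa/(1-2\eta)^2<\kappa'$, and put $C_\eta=10/\eta^2$. A \emph{point density} is a continuous function $q>0$ on $[0,1)$ with $\int q=\frac12-\eta$. For $x\in\F$ and a number $z_0<1$, define
\[
\varphi_{x,q}(z)=\begin{cases}p_x(z)/(24q(z)^2),&z\le z_0,\\ C_\eta,&z>z_0.\end{cases}
\]
If $q$ is proportional to $(w_xp_x)^{1/3}$, then
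\[
\ip{w_x}{\varphi_{x,q}}\le\frac{J_x}{(1-2\eta)^2}+C_\eta\int_{z_0}^1w_x .
\]
By (\ref{eq:unif}), we can fix one $z_0$ for which this is less than $\kappa'\ip{w_x}{\gamma_x}$ for every $x\in\F$.

For this $q$, the function $u=\kappa'\gamma_x-A_x\varphi_{x,q}$ has $\ip{w_x}{u}>0$. By Lemma \ref{lem:w}, the equation $v-A_xv=u-\ip{w_x}{u}$ has a continuous solution. It satisfies
\begin{equation}\label{eq:corr}
A_x(v-\varphi_{x,q})+\kappa'\gamma_x>v\qquad\text{on }[0,1].
\end{equation}
By uniform approximation, we may take $v$ smooth and constant near each endpoint. Evaluating (\ref{eq:corr}) at $1$ shows that $v(1)<0$.

For fixed $(v,q)$, inequality (\ref{eq:corr}) persists in a neighborhood of $x$ in $\F$. Cover $\F$ by finitely many such neighborhoods, with pairs $(v_i,q_i)$. Adding $\X\setminus\F$ to each gives an open cover of $\X$. Take a subordinate continuous partition of unity $(\chi_i)$, and define
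\[
v[x]=\sum_i\chi_i(x)v_i,\qquad q[x]=\sum_i\chi_i(x)q_i\qquad(x\in\X).
\]
Since $q\mapsto q^{-2}$ is convex and $A_x$ is positive, $(v[x],q[x])$ satisfies (\ref{eq:corr}) for every $x\in\F$. Near $z=1$, all the $v[x]$ are bounded above by one negative constant.

\emph{Step 2: The decoder.}
Define reference channels by
\[
x_1=c_{s^*/2},\qquad x_{t+1}=\tfrac12(x_t+T_{s'}x_t).
\]
Induction gives $x_t\preceq x_{t+1}\preceq T_{s'}x_t$. The sequence converges to a fixed point of $T_{s'}$, which is $\delta_1$ because $s'>s^*$. Every member of $\F$ dominates $x_1$, so $B(x_1)>a_2$. Let $\tau$ be the first index with $B(x_\tau)<a_1$.

For $t\le\tau$ we have $x_t=c_{s^*/2}\vn e_t$ with $B(e_t)\ge B(x_t)\ge a_1/2$. By Lemma \ref{lem:lin}(c), the density of $x_t$ is bounded away from zero on compact subsets of $[0,1)$, uniformly in $t$ and $L$. Hence, for large $L$,
\[
f_{y_t}\triangleq\big(f_{x_t}+\eps v[x_t]\big)^+
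\]
is convex, has slopes in $[-1,0]$ and vanishes at $1$. It defines a channel $y_t$, whose density on $[0,z_0]$ differs from that of $x_t$ by $O(\eps)$.

We quantize $y_t$ as follows. Cut $[0,z_0]$ into cells of $q[x_t]$-measure $1/L$, the last one possibly smaller. Then add the cuts of Lemma \ref{lem:q} with $n=\lfloor\eta L/3\rfloor$. For large $L$ there are at most $L/2$ cells. The resulting channel $m_t$ satisfies
\[
0\le\psi_t\triangleq(f_{y_t}-f_{m_t})/\eps\le C_\eta .
\]

For large $L$ we have $y_1\preceq c_s=T_sm_0$, because $f_{c_{s^*}}>f_{x_1}$ on $[0,1)$ and $v[x_1]<0$ near $1$. We claim that, for large $L$,
\begin{equation}\label{eq:claim}
f_{T_sm_t}\ge f_{x_{t+1}}+\eps v[x_{t+1}]\qquad(1\le t<\tau).
\end{equation}
As profiles are nonnegative, this gives $m_{t+1}\preceq y_{t+1}\preceq T_sm_t$. Thus $m_1,\dots,m_\tau$ are realized by an $L$-level decoder. Since $\|f_{m_\tau}-f_{x_\tau}\|=O(\eps)$, we have $B(m_\tau)\le a_2$ for large $L$, and Lemma \ref{lem:basin}(c) completes the decoding.

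\emph{Step 3: Proof of (\ref{eq:claim}).}
Suppose that it fails at some $t=t(L)$ for infinitely many $L$. Pass to a subsequence along which $e_t$ converges, $x_t\to x$, and $\psi_t\to\psi$ weak-$*$ in $L^\infty$. Then $x\preceq T_{s^*}x$ and $B(x)\ge a_1$, so $x(\{1\})=0$. Also $m_t\to x$, and $A_x\psi_t\to A_x\psi$ uniformly by Lemma \ref{lem:lin}(b).

Split $f_{T_sm_t}-f_{x_{t+1}}$ at the intermediate profiles $f_{T_sx_t}$ and $f_{T_{s'}x_t}$. From Lemma \ref{lem:lin} and $f_{m_t}-f_{x_t}\ge\eps(v[x_t]-\psi_t)$, we obtain
\begin{equation}\label{eq:split}
f_{T_sm_t}-f_{x_{t+1}}\ge\eps\big(A_x(v[x]-\psi)+\kappa'\gamma_x+o(1)\big)+\tfrac12\big(f_{T_{s'}x_t}-f_{x_t}\big)
\end{equation}
uniformly on $[0,1]$. The last term is nonnegative.

First suppose that $x\in\F$. The density of $y_t$ tends to $p_x$ uniformly on $[0,z_0]$. Before the extra cuts are added, a full cell at $z\le z_0$ has length $\Delta=(1+o(1))/(Lq[x](z))$. By (\ref{eq:cell}), its integrated loss is $(1+o(1))p_x(z)\Delta^3/24$. The extra cuts only reduce the loss, so $\psi\le\varphi_{x,q[x]}$ almost everywhere. Moreover, $x_{t+1}\to x$, and so $v[x_{t+1}]\to v[x]$. Now (\ref{eq:corr}) and (\ref{eq:split}) imply (\ref{eq:claim}) for large $L$, a contradiction.

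Next suppose that $x\notin\F$. We show that
\begin{equation}\label{eq:strict}
f_{T_{s^*}x}>f_x\qquad\text{on }[0,1).
\end{equation}
If $t=1$ infinitely often, this follows from $T_{s^*}x\succeq c_{s^*}$. Otherwise, let $x^-$ be a limit point of $x_{t-1}$. Then $x=\frac12(x^-+T_{s^*}x^-)$ and $x^-\preceq x\preceq T_{s^*}x^-$. Here $x^-\ne x$, since $x$ is not a fixed point. By (\ref{eq:lin}) and strict positivity of the kernel, $f_{T_{s^*}x}>f_{T_{s^*}x^-}\ge f_x$ on $[0,1)$. This proves (\ref{eq:strict}).

The continuous function $A_x(v[x]-\psi)+\kappa'\gamma_x$ vanishes at $1$, while $v[x_{t+1}]$ is uniformly negative near $1$. So (\ref{eq:split}) gives (\ref{eq:claim}) on some fixed interval $[z_1,1]$. On $[0,z_1]$, the last term of (\ref{eq:split}) is bounded away from zero by (\ref{eq:strict}), and all other terms are $O(\eps)$. Thus (\ref{eq:claim}) holds there as well, again a contradiction.

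We conclude that $s_L\le s^*+\kappa'\eps+\eps^2$ for all large $L$. Letting $\kappa'\to\kappa$ in both bounds proves (\ref{eq:main}).
\end{IEEEproof}

Since $s_L$ is nonincreasing in $L$, Theorem \ref{th:main} shows that no finite alphabet attains the BP threshold. Asymptotically, each additional message bit divides the gap by four. This differs from the erasure channel, where three message values already implement BP.

The proof also indicates where the levels should be placed. Near a critical fixed point $x$, the least weighted loss is obtained with a density of cells proportional to $(w_xp_x)^{1/3}$. The loss of mutual information in one step is $\int_0^1\ell(z)(1-z^2)^{-1}dz$ nats, so that criterion uses the weight $(1-z^2)^{-1}$. This weight is not integrable, and hence is never proportional to $w_x$.

\section{Threshold Analysis of Fully Quantized Decoders}

Quantizing the remaining messages and the channel outputs leaves the order of the loss unchanged.

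\begin{Theorem}\label{th:full}
For every ensemble of Section \ref{sec:model},
\[
\kappa\le\liminf_{L\to\infty}L^2(\bar s_L-s^*)\le\limsup_{L\to\infty}L^2(\bar s_L-s^*)<\infty .
\]
\end{Theorem}
\begin{IEEEproof}
\textbf{(1) Threshold Lower-bound}: This follows from $\bar s_L\ge s_L$ and Theorem \ref{th:main}.

\textbf{(2) Threshold Upper-bound}:
Apply the quantizer of Lemma \ref{lem:q}, with $n=\lfloor L/4\rfloor$, to a message channel $y$, to the resulting check node output, and to $c_s$. Let $\widetilde T_sy$ be the output of the next variable node. Both node operations are $1$-Lipschitz in each profile, by (\ref{eq:C}) and (\ref{eq:V}) in Appendix \ref{app:lin}. Hence
\[
f_{\widetilde T_sy}\ge f_{T_sy}-C_0\eps,
\]
where $\eps=L^{-2}$ and $C_0$ depends only on the ensemble.

Take $\kappa'>C_0/\gamma_{\min}$. Step 1 above, applied to $u=\kappa'\gamma_x-C_0$, gives a continuous family $v[x]$ such that
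\[
A_xv[x]+\kappa'\gamma_x-C_0>v[x]\qquad(x\in\F).
\]
Near $z=1$, all the $v[x]$ are bounded above by one constant less than $-C_0$. Define $s'$, $s$, $x_t$ and $y_t$ as in Step 2. Then (\ref{eq:split}) holds with $\widetilde T_sy_t$ in place of $T_sm_t$ and with $C_0$ in place of $A_x\psi$. The two cases of Step 3 give $y_{t+1}\preceq\widetilde T_sy_t$ for $t<\tau$, and Lemma \ref{lem:basin}(c) completes the decoding.
\end{IEEEproof}

Setting $L=2^b$, we find that the least word length that operates within $\delta$ of the BP threshold is $b=\frac12\log_2(1/\delta)+O(1)$ as $\delta\to0$.

\section{Conclusion}

We determined the first-order threshold loss of $L$-level message passing on the Gaussian channel, and the order of the loss for fully quantized decoders. The analysis weighs the quantization error of each iteration by the invariant density of linearized density evolution. Our proofs use the Gaussian channel, the absence of degree-two nodes and condition (\ref{eq:g}). They do not cover channels with finitely many outputs, and they do not identify the constant in Theorem \ref{th:full}.

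\appendices

\section{Proof of Lemma \ref{lem:lin}}\label{app:lin}

At a check node the reliabilities multiply, so
\begin{equation}\label{eq:C}
f_{x\cn b}=C_bf_x,\qquad (C_bu)(z)\triangleq\int_{(z,1]}r\,u(z/r)\,b(dr).
\end{equation}
For the variable node, give the bit the prior mean $z\in[0,1]$. Let $Z$ be its posterior mean after observing a channel $a$, and put $(V_au)(z)=E\,u(|Z|)$. The expected absolute posterior mean after observing $x$ is $E\max(R,z)=z+f_x(z)\triangleq G_x(z)$. Observing $a$ first and then $x$ gives $G_{x\vn a}=V_aG_x$. Hence
\begin{equation}\label{eq:V}
f_{y\vn a}-f_{x\vn a}=V_a(f_y-f_x).
\end{equation}
Both $C_b$ and $V_a$ are positive operators of norm at most one. Differentiating $T_s$ along the segment from $x$ to $y$ gives (\ref{eq:lin}) with
\[
A_{s,x}=\mu V_{c_s\vn a}C_b,\qquad a=\frac{\lambda'(\rho(x))}{\lambda'(1)},\qquad b=\frac{\rho'(x)}{\rho'(1)} .
\]

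Let $z=\tanh h<1$, and let $n_s$ be the $\mathcal N(0,s)$ density. For the channel $c_s\vn a$, the finite part of $\operatorname{artanh}Z$ has the density
\[
h'\mapsto\int\sum_{i,j=\pm1}\frac{(1+iz)(1+jr)}4\,n_s\big(h'-h-i(s+j\operatorname{artanh}r)\big)\,a(dr).
\]
The integrand extends continuously by zero to $r=1$. Thus $|Z|$ has on $[0,1)$ a density $k(z,z')$ which is jointly continuous in $(s,a,z,z')$, is positive unless $a=\delta_1$, and satisfies
\begin{equation}\label{eq:k}
k(z,z')\le\frac{\sqrt{2/(\pi s)}}{1-z'^2}.
\end{equation}
Since $(C_bu)(1)=0$, the substitution $z'=r\zeta$ gives
\[
K_{s,x}(z,\zeta)=\mu\int r^2k(z,r\zeta)\,b(dr)\quad(z<1),\qquad K_{s,x}(1,\cdot)=0 .
\]
This proves (a), and shows that $K$ is jointly continuous in $(s,x,z,\zeta)$ for $z,\zeta<1$.

For (b), fix $r_0\in(0,1)$. By (\ref{eq:k}), for $0<\theta<1$,
\[
\int_{1-\theta}^1K_{s,x}(z,\zeta)\,d\zeta\le\mu\left(b([r_0,1])+\frac{\theta\sqrt{2/(\pi s)}}{1-r_0^2}\right).
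\]
Since $E(1-|Z|)\le1-z$, Markov's inequality also gives
\[
\int_0^1K_{s,x}(z,\zeta)\,d\zeta\le\mu\left(b([r_0,1])+\frac{1-z}{1-r_0}\right).
\]
Suppose that $x(\{1\})=0$. Then $b(\{1\})=0$, because all check degrees are at least three. By choosing $r_0$ near $1$, we can make $b([r_0,1])$ arbitrarily small throughout a neighborhood of $x$. The first estimate and joint continuity then give $L^1$ continuity at $z<1$, and the second gives it at $z=1$. Compactness follows from the Arzel\`a--Ascoli theorem. Norm continuity follows because $z$ ranges over a compact set.

For (c), the density is $p=k(0,\cdot)$ with $a=e$. Extend $G=G_{c_s\vn e}=V_{c_s}G_e$ evenly to $(-1,1)$. The Gaussian posterior gives
\[
\cosh h\;G(\tanh h)=e^{-s/2}E\big[\cosh(h+\sqrt sN)\,G_e(|\tanh(h+\sqrt sN)|)\big].
\]
By the heat equation, $\partial_sG=\frac12\partial_h^2G+\tanh h\,\partial_hG=\frac12(1-z^2)^2\partial_z^2G$, and $\partial_z^2G=p$. The bound (\ref{eq:k}) gives joint continuity at $z=1$.

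\section{Proof of Lemma \ref{lem:basin}}\label{app:basin}

(a) Let $a=x([0,1))$, so that $a\ge B(x)>a_0$. A check output is perfect exactly when all its inputs are perfect. A variable output is perfect exactly when some input is perfect. Hence $(T_sx)([0,1))=g(a)$. Comparing the slopes of $f_x\le f_{T_sx}$ at $1$ gives $g(a)\le a$. By (\ref{eq:g}), $a=1$.

(b) By (\ref{eq:B}) and (\ref{eq:a2}), every fixed point of $T_s$ other than $\delta_1$ has $B>a_2$ when $s\ge s^*/2$. So $\F$ is closed. For $s^*/2\le s<s^*$, the increasing sequence $T_s^t\delta_0$ converges to such a fixed point. Any limit point as $s\uparrow s^*$ belongs to $\F$.

(c) First use Lemma \ref{lem:q} with $n=\lfloor L/4\rfloor$ for every quantization. The profile after one iteration differs from that of BP by $O(L^{-2})$. Since $B$ is uniformly continuous on $\X$,
\[
B(m_{t+1})\le e^{-s^*/2}g(B(m_t))+o(1)
\]
uniformly as $L\to\infty$. By (\ref{eq:a2}), the parameter falls from at most $a_2$ to below any prescribed $\beta>0$, provided that $L$ is large.

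We then change the quantizer. For a channel with parameter $B\in(0,1)$, let $U=\sqrt{1-R^2}$. Use the five cells $\{U\le B\}$ and $\{B^{j/4}<U\le B^{(j-1)/4}\}$, $j=1,\dots,4$. After quantization, the value of $U$ is at most the upper endpoint of its cell, and hence at most $B+B^{-1/4}U$. The new parameter is therefore at most $2B^{3/4}$, and ten message values suffice.

Apply this quantizer in both directions and ignore the channel outputs. A check node multiplies the parameter by at most $\rho'(1)$, and a variable node maps $a$ to $\lambda(a)\le a^2$. Thus
\[
B(m_{t+1})\le2\Big(4\big(\rho'(1)B(m_t)\big)^{3/2}\Big)^{3/4}=C_1B(m_t)^{9/8},
\]
where $C_1$ depends only on $\rho$. Choosing $\beta$ with $C_1\beta^{1/8}<1$ gives $B(m_t)\to0$.

\section{Proof of Lemma \ref{lem:low}}\label{app:low}

Write $w=w_x$ and $p=p_x$. Choose $z_0<1$ and $\eta>0$ such that
\begin{equation}\label{eq:choice}
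\frac{\left(\int_0^{z_0}(wp)^{1/3}\right)^3}{24(\frac12+2\eta)^2}>J',
\end{equation}
and set $C=\max_{[0,z_0]}p/(2\eta^2)$. Cut $[0,z_0]$ at the breakpoints of $f_m$ and at the multiples of $1/(\eta L)$. For large $L$, this gives $n\le(\frac12+2\eta)L$ intervals $I_k$ of lengths $\Delta_k\le1/(\eta L)$. Let $w_k$ and $p_k$ be the minima of $w$ and $p$ on $I_k$. By equicontinuity, the oscillation of $u$ on each $I_k$ is at most some $\omega_L\to0$ that depends only on $\mathcal U$ and $\eta$.

On $I_k$, the function $f_x-f_m+L^{-2}\max_{I_k}u$ is nonnegative and has second derivative at least $p_k$. It is therefore at least $p_k(z-z_k)^2/2$, where $z_k$ is its minimizer on $I_k$. Also, $L^2p_k(z-z_k)^2/2\le C$ on $I_k$. The function $\psi=\min\{C,u+L^2(f_x-f_m)\}$ is nonnegative everywhere, and thus satisfies
\[
\psi(z)\ge\tfrac12L^2p_k(z-z_k)^2-\omega_L\qquad(z\in I_k).
\]
Using $\int_{I_k}(z-z_k)^2dz\ge\Delta_k^3/12$ and H\"older's inequality, we get
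\[
\ip{w}{\psi}\ge\frac{L^2}{24}\sum_kw_kp_k\Delta_k^3-\omega_L
\ge\frac{L^2}{24n^2}\Big(\sum_k(w_kp_k)^{1/3}\Delta_k\Big)^3-\omega_L .
\]
The last sum tends to $\int_0^{z_0}(wp)^{1/3}$, uniformly over these partitions. The lemma follows from (\ref{eq:choice}).

\end{document}
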